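\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,enumitem,esint,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ss}{\mathbb{S}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\om}{\Omega}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\va}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\sg}{\sigma}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\ud}{\,\mathrm{d}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
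\DeclareMathOperator{\Conv}{Conv}
\DeclareMathOperator{\Id}{Id}
\newcommand{\loc}{\mathrm{loc}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[A short proof of the singular limit theorems]{A Short Proof of the Singular Limit Theorems for Three-Dimensional Global Minimizers of Ginzburg--Landau-Type Functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Canevari, Fu, and Wang recently described the limit of global minimizers of Ginzburg--Landau-type functionals on strongly convex domains of $\R^3$, when the vacuum manifold has finite fundamental group. The energy concentrates on a finite network of segments that solves a homotopical Plateau problem, and the minimizers satisfy uniform $W^{1,q}$ and potential estimates. We give a shorter proof of these results, under weaker assumptions on the boundary data. One extension lemma gives both clearing-out and higher integrability, up to the boundary. A comparison with cones shows that the limit measure is exactly conical near each point, so no rectifiability or structure theorem for varifolds is needed. We also correct the formula for the topological charge at a boundary point where several segments meet.
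\end{abstract}

\subjclass[2020]{35J50, 49Q20, 58E20}
\keywords{Ginzburg--Landau-type functional, line defect, clearing-out, higher integrability, homotopical Plateau problem}

\maketitle

\section{Introduction}

\subsection{Background and problem setting}

Let $\om\subset\R^3$ be a bounded domain, and let $f\in C^\infty(\R^m,[0,+\infty))$ vanish exactly on a smooth, closed, connected submanifold $\cN$. We study minimizers of
\begin{equation}
E_\va(u,\om):=\int_\om e_\va(u)\ud x,\qquad e_\va(u):=\frac12|\na u|^2+\frac{f(u)}{\va^2},
\tag{GL$_\va$}\label{GL}
\end{equation}
as $\va\to0^+$.

For $\cN=\Ss^1$, the theory was developed in \cite{BBH94,LR99,BBO01,BOS05}, among other works. For general $\cN$, minimizers with bounded energy are treated in \cite{CLR18,CL22}, and planar minimizers with energy of order $|\log\va|$ in \cite{Can15,MRS21}. In three dimensions, an energy of this order produces line defects. Their interior structure was found by Canevari \cite{Can17} for $\R\mathbb P^2$, by Wang and Zhang \cite{WZ24} for $\Ss^3/Q_8$, and by Canevari, Fu, and Wang \cite{CFW26a} whenever $\pi_1(\cN)$ is finite. Fu, Wang, and Wang \cite{FWW25} proved uniform interior estimates for $\R\mathbb P^2$. Bulanyi, Van Schaftingen, and Van Vaerenbergh \cite{BSV25} developed a parallel theory, including the boundary, for $p$-harmonic maps as $p\to2^-$. The corresponding global results for \eqref{GL} are the four main theorems of Canevari, Fu, and Wang \cite{CFW26}. Theirs is the only earlier proof that we know, and our purpose is to give a simpler one.

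As in \cite{CFW26}, we make the following assumptions.
\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} $\pi_1(\cN)$ is finite.
\item $\liminf_{|y|\to+\infty}f(y)>0$.
\item\label{H3} For some $R_0>0$, we have $y\cdot Df(y)\ge0$ whenever $|y|\ge R_0$.
\item\label{H4} At each $y\in\cN$, the form $D^2f(y)$ is positive definite on $(T_y\cN)^\perp$.
\end{enumerate}
The domain $\om$ is of class $C^{2,1}$, with outer unit normal $\nu$. In \cite{CFW26} it is strongly convex. We only need strict convexity, that is,
\begin{equation}\label{convex}
(y-z)\cdot\nu(y)>0\qquad\text{for }y\in\pa\om,\ z\in\ol\om\setminus\{y\}.
\end{equation}

\begin{defn}\label{data}
Let $\cA\subset\pa\om$ be a finite set with at least two points, and let $M_0>0$. Put $\varrho:=\dist(\cdot,\cA)$, and let $10\rho_0$ be the least distance between two points of $\cA$. A family $\{g_\va\}_{\va\in(0,1)}\subset C^2(\pa\om,\R^m)$ is \emph{suitable}, with limit $g\in C^2(\pa\om\setminus\cA,\cN)$, if:
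\begin{enumerate}[label=(B\arabic*)]
\item\label{B1} $|g_\va|\le M_0$ and $|\na_\top g_\va|\le M_0/\max\{\varrho,\va\}$;
\item\label{B2} $g_\va=g$ on $\pa\om\cap\{\varrho>\va\}$ whenever $\va<\rho_0$;
\item\label{B3} $g$ is homotopically non-trivial on small circles around each point of $\cA$.
\end{enumerate}
\end{defn}

These properties follow from conditions (1)--(3) of \cite[Definition 1.1]{CFW26}. Condition (4) there, which prescribes the profile of $g_\va$ near $\cA$, is not needed. From now on, $u_\va$ is a global minimizer of \eqref{GL} with suitable boundary datum $g_\va$.

\begin{mainthm}\label{T1}
There is $C=C(\cA,f,M_0,\cN,\om)$ such that, for all $\va\in(0,1)$,
\[
E_\va(u_\va,\om)\le C(|\log\va|+1),\qquad\|u_\va\|_{L^\infty(\om)}\le C.
\]
Every sequence tending to $0^+$ has a subsequence $\va_i$ along which $|\log\va_i|^{-1}e_{\va_i}(u_{\va_i})\ud x$ converges weakly$^*$ to a measure $\mu_*$ on $\ol\om$ and the following hold, with $S_*:=\supp\mu_*$.
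\begin{enumerate}[label=$(\arabic*)$]
\item $S_*$ is $1$-rectifiable and $\HH^1(S_*)<+\infty$.
\item $u_{\va_i}$ converges strongly in $H^1_\loc(\om\setminus S_*)$ to an $\cN$-valued map $u_*$. In each ball compactly contained in $\om\setminus S_*$, this map minimizes the Dirichlet energy among $\cN$-valued maps with the same trace.
\item The singular set $S_0$ of $u_*$ is locally finite in $\om\setminus S_*$. In $\om\setminus(S_*\cup S_0)$, the map $u_*$ is smooth and $u_{\va_i}\to u_*$ locally uniformly.
\end{enumerate}
\end{mainthm}

We identify the finite set $[\Ss^1,\cN]$ of free homotopy classes with the set of conjugacy classes of $\pi_1(\cN)$. The sum $\sg_1+\dots+\sg_k$ is the set of classes of products $a_1\cdots a_k$ with $a_j\in\sg_j$. Equivalently, it is the set of possible outer classes of a continuous map on a disk with $k$ holes of classes $\sg_j$. The empty sum is $\{0\}$. Put
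\[
|\sg|_*:=\inf\Big\{\sum_{j=1}^k\frac12\int_{\Ss^1}|\gamma_j'|^2:\ k\ge1,\ \gamma_j\in H^1(\Ss^1,\cN),\ \sg\in[\gamma_1]+\dots+[\gamma_k]\Big\}.
\]
This is the singular energy of \cite{MRS21}. It is positive for $\sg\ne0$ and does not depend on orientation.

Let $L$ be one of the segments in a union $S$ of oriented segments, and let $F$ be a countable set. A \emph{transversal disk} of $L$, relative to $(S,F)$, is a closed flat disk $D\subset\om$ that is centered at an interior point of $L$, meets $S$ only there, and satisfies $\pa D\cap F=\emptyset$. The orientation of $L$ induces that of $\pa D$.

\begin{mainthm}\label{T2}
The objects in Theorem \ref{T1} have the following properties.
\begin{enumerate}[label=$(\arabic*)$]
\item $S_*\cap\pa\om=\cA$ and $S_*\subset\Conv(\cA)$. The set $S_*$ is a finite union of closed segments $L_j$, $j\in J$, with disjoint relative interiors.
\item The class $\alpha_j:=[u_*|_{\pa D}]$ is the same for all transversal disks $D$ of $L_j$ relative to $(S_*,S_0)$, and
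\[
\mu_*=\sum_{j\in J}|\alpha_j|_*\,\HH^1\llcorner L_j.
\]
In particular, $\mu_*(\ol B_r(x))/(2r)\to|\alpha_j|_*$ as $r\to0^+$ at each interior point $x$ of $L_j$.
\item Let $x\in\om$ be an endpoint. Let $J_x$ index the segments ending at $x$, and let $v_j$ be their unit directions away from $x$. Then $\sum_{j\in J_x}|\alpha_j|_*v_j=0$.
\item Each endpoint $x$ either lies in $\om$ and is shared by several segments, or belongs to $\cA$. In the second case, let $D_x\subset\pa\om$ be a closed geodesic disk about $x$ with $D_x\cap\cA=\{x\}$. Orient $D_x$ by the inner normal, and the segments ending at $x$ away from $x$. Then
\begin{equation}\label{charge}
[g|_{\pa D_x}]\in\sum_{j\in J_x}\alpha_j.
\end{equation}
In particular, $[g|_{\pa D_x}]=\alpha_j$ if $L_j$ is the only segment ending at $x$.
\end{enumerate}
\end{mainthm}

\begin{rem}
These statements correct two points in \cite{CFW26}. First, $u_*$ is said there to belong to $H^1(\om\setminus S_*)$. This must be read as $H^1_\loc$, since the Dirichlet energy is infinite around a segment with non-trivial class. Second, the equality $[g|_{\pa D_x}]=\alpha_j$ is stated there without assuming that only one segment ends at $x$. In that generality it is false, as Remark \ref{example} shows, and \eqref{charge} replaces it.
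\end{rem}

\begin{mainthm}\label{T3}
For all $\va\in(0,1)$ and $q\in(1,2)$,
\[
\|\na u_\va\|_{L^q(\om)}\le C(\cA,f,M_0,\cN,\om,q),\qquad
\frac1{\va^2}\int_\om f(u_\va)\ud x\le C(\cA,f,M_0,\cN,\om).
\]
\end{mainthm}

\begin{defn}
A finite family $\Gamma=\{(K_j,\sg_j)\}$ of closed segments $K_j\subset\ol\om$ and classes $\sg_j\in[\Ss^1,\cN]$ is an \emph{admissible competitor} if the following hold, with $S_\Gamma:=\bigcup_jK_j$.
\begin{enumerate}[label=$(\arabic*)$]
\item The segments have positive length and disjoint relative interiors. Each endpoint in $\om$ is shared by at least two of them, and $S_\Gamma\cap\pa\om$ is finite.
\item There are a locally finite subset $F$ of $\om\setminus S_\Gamma$ and a map $v\in H^1_\loc(\ol\om\setminus S_\Gamma,\cN)$ with trace $g$, continuous in $\om\setminus(S_\Gamma\cup F)$, such that $[v|_{\pa D}]=\sg_j$ for each transversal disk $D$ of $K_j$ relative to $(S_\Gamma,F)$.
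\end{enumerate}
Its weighted length is $\MM(\Gamma):=\sum_j|\sg_j|_*\HH^1(K_j)$.
\end{defn}

\begin{mainthm}\label{T4}
The family $\Gamma_*:=\{(L_j,\alpha_j)\}_{j\in J}$ is an admissible competitor, and $\MM(\Gamma_*)\le\MM(\Gamma)$ for every admissible competitor $\Gamma$.
\end{mainthm}

\begin{rem}
We explain what is simplified and where the ideas come from.
\begin{enumerate}[label=$(\arabic*)$]
\item The clearing-out property, and its derivation from a differential inequality, are due to Canevari \cite{Can17}. Like him, we use the grids of Luckhaus \cite{Luc88}. We join the boundary datum directly to a constant and leave the mesh size free. One choice of mesh gives clearing-out. Another gives a reverse H\"older inequality, like that of Hardt, Kinderlehrer, and Lin \cite{HKL88} for constrained minimizers; see \cite{DFWW26} for a boundary version of the latter. Interior and boundary balls are treated together.

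\item In \cite{CFW26}, the network is obtained from a rectifiability theorem, comparison lemmas on cylinders, the structure theorem of Allard and Almgren \cite{AA76}, White's maximum principle, and a dyadic competitor near $\cA$. We use none of these. With $\vp(r):=\mu_*(B_r(x))$, we show that the interval $[\vp(r)/r,\vp'(r)]$ meets a fixed discrete set. This forces $\mu_*$ to be a cone near $x$, also when $x\in\cA$. The principle that discrete densities imply finiteness goes back to \cite{AA76}. The blow-up in Lemma \ref{rank} is an argument of Ambrosio and Soner \cite{AS97}. The sign of the boundary stress was already used in \cite{BSV25,CFW26}.

\item Theorem \ref{T3} is proved in \cite{CFW26} through boundary partial regularity and a quantitative covering of point defects. Here both estimates come from one decomposition of $\om$, based on the count of bad balls in \cite{CFW26}. The $W^{1,q}$ bound then follows from H\"older's inequality; compare the $p$-harmonic estimate in \cite{BSV25}. Away from the lines, the potential is controlled by higher integrability. Near them we use monotonicity over $|\log\va|$ scales, an idea of \cite{BOS05} that also appears in \cite{FWW25,CFW26}. In our version it is a single application of Fubini's theorem.

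\item For Theorem \ref{T4} we keep the cylinders and truncated balls of \cite{BSV25,CFW26}, but fill all of them with cones.
\end{enumerate}
The results that we quote are listed in Section \ref{quoted}. They concern planar maps and the bounded energy regime, apart from Gehring's lemma.
\end{rem}

\subsection{Organization of this paper}

Section \ref{SecPre} contains the quoted results and the basic estimates. Section \ref{SecLuck} proves the extension lemma, and Section \ref{SecClear} applies it to minimizers. Theorems \ref{T1} and \ref{T2} are proved in Section \ref{SecSing}, Theorem \ref{T3} in Section \ref{SecUnif}, and Theorem \ref{T4} in Section \ref{SecMin}.

\subsection{Notations and conventions}

\begin{itemize}
\item Unless otherwise indicated, constants depend only on $\cA,f,M_0,\cN,\om$.
\item $\bD$ is the unit disk, $\om_r(x):=\om\cap B_r(x)$, and
\[
\ell_\va:=1+|\log\va|,\qquad V_\va:=\va^{-2}f(u_\va),\qquad\theta_\va(x,r):=r^{-1}E_\va(u_\va,\om_r(x)).
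\]
\item On curves and surfaces, $e_\va$ and $E_\va$ are formed with the tangential gradient $\na_\top$.
\item $\cI_\va(b,U)$ is the minimum of $E_\va(\cdot,U)$ among maps with trace $b$ on $\pa U$.
\item A \emph{cell of size $r$} is a domain of $\R^3$ whose closure is bi-Lipschitz equivalent to $\ol B_r$, with constants at most $C$. A convex domain of diameter at most $Cr$ that contains a ball of radius $r/C$ is such a cell. By convexity, this applies to $\om_r(x)$ for $x\in\ol\om$ and $r\le1$.
\end{itemize}

\section{Preliminaries}\label{SecPre}

\subsection{Basic properties of the manifold and the potential}

Let $\bB\subset\R^m$ be a closed ball about the origin that contains $\cN$ and has radius $R\ge\max\{R_0,M_0\}$. By \ref{H3}, the radial retraction onto $\bB$ does not increase $f$, and it strictly shortens derivatives outside $\bB$. Minimality therefore gives $\na(|u_\va|-R)_+=0$, so $|u_\va|\le R$. All maps into $\R^m$ below take values in $\bB$. The minimizer solves
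\begin{equation}\label{EL}
\Delta u_\va=\va^{-2}Df(u_\va),
\end{equation}
so it belongs to $W^{2,p}(\om)$ for all $p<\infty$, and hence to $C^1(\ol\om)$.

Put $d:=\dist(\cdot,\cN)$. Fix $d_0>0$ such that the nearest-point projection $\Pi$ onto $\cN$ is smooth on $\{d\le d_0\}$. On $\bB$ we have
\begin{equation}\label{fbounds}
C^{-1}d^2\le f\le Cd^2,\qquad|Df|\le Cd,\qquad D^2f\ge-Cd\,\Id,\qquad f\le C(|Df|^2+d\,f).
\end{equation}
Near $\cN$ this follows from Taylor's formula and \ref{H4}, which also give $|Df|\ge d/C$ there. Elsewhere it follows from compactness.

\subsection{Results from the literature}\label{quoted}

By \ref{H1}, the universal cover $\wt\cN$ is compact. The first result below is the Hardt--Lin extension theorem for simply connected targets, applied to a lift of $\gamma$ to $\wt\cN$.

\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} (\cite[Theorem 6.2]{HL87}; see also \cite[Lemma 2.13]{BSV25}.) Each null-homotopic $\gamma\in H^1(\pa\bD,\cN)$ has an extension $v\in H^1(\bD,\cN)$ with $\int_\bD|\na v|^2\le C\int_{\pa\bD}|\gamma'|^2$.

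\item\label{F2} (\cite[Proposition 5.1 and Corollary 6.8]{MRS21}.) For each fixed smooth $\gamma:\pa\bD\to\cN$, we have $\cI_\va(\gamma,\bD)=|[\gamma]|_*|\log\va|+O(1)$ for $\va\in(0,1]$.

\item\label{F3} (\cite[Section 4]{SU83}, \cite{BN96}.) Let $\Sigma$ be a compact surface with boundary. If a map in $H^1(\Sigma,\cN)$ has a continuous trace, then this trace extends to a continuous map $\Sigma\to\cN$.

\item\label{F4} (\cite[Proposition B.1 and Theorem 1.2]{CL22}, \cite[Theorem II]{SU82}.) Let $\va_i\to0^+$. Let $w_i$ be uniformly bounded local minimizers of $E_{\va_i}$ in an open set $U\subset\R^3$, with energies bounded on each compact subset. Then a subsequence converges strongly in $H^1_\loc(U)$ to an $\cN$-valued local minimizer of the Dirichlet energy. The limit is smooth outside a locally finite set, and the convergence is locally uniform outside that set.

\item\label{F5} (Gehring's lemma \cite[Chapter V, Proposition 1.1]{Gia83}.) There is an absolute $\vartheta>0$ with the following property. Let $H\ge0$ be integrable on $B_r\subset\R^3$, and suppose that
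\[
\fint_{B_\rho(z)}H\le\vartheta\fint_{B_{2\rho}(z)}H+K\Big(\fint_{B_{2\rho}(z)}H^{1/2}\Big)^2\qquad\text{whenever }B_{2\rho}(z)\subset B_r.
\]
Then $(\fint_{B_{r/2}}H^p)^{1/p}\le C\fint_{B_r}H$, where $p>1$ and $C$ depend only on $K$.
\end{enumerate}

\subsection{Extension by cones}

\begin{lem}
Let $U\subset\R^3$ be a bounded convex domain containing $0$, with outer normal $n$, and let $b\in H^1(\pa U)$. The \emph{cone} over $b$, defined by $w(sy):=b(y)$ for $y\in\pa U$ and $0<s\le1$, satisfies
\begin{equation}\label{cone}
E_\va(w,U)\le\int_{\pa U}\frac{|y|^2}{y\cdot n}\,e_\va(b)\ud\HH^2.
\end{equation}
For any cell $U$ of size $r$,
\begin{equation}\label{cell}
\cI_\va(b,U)\le Cr\,E_\va(b,\pa U).
\end{equation}
\end{lem}

\begin{proof}
Since $y\cdot\na w=0$, we have $|\na w(sy)|\le s^{-1}|y|(y\cdot n)^{-1}|\na_\top b(y)|$. The volume element is $s^2(y\cdot n)\ud s\ud\HH^2$, which gives \eqref{cone}. The case of a ball and a bi-Lipschitz change of variables give \eqref{cell}.
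\end{proof}

\subsection{Lower and upper bounds on disks}

We need \ref{F2} with some uniformity in the boundary datum.

\begin{lem}\label{disk}
Let $\va\in(0,1]$ and $\gamma\in H^1(\pa\bD,\bB)$, with $d(\gamma)\le d_0$. If $\sg:=[\Pi\circ\gamma]$, then
\[
\big|\cI_\va(\gamma,\bD)-|\sg|_*|\log\va|\big|\le C(1+E_\va(\gamma,\pa\bD)).
\]
\end{lem}

\begin{proof}
Fix a smooth loop $\gamma_\sg$ in each of the finitely many classes. We join $\gamma$ to $\gamma_\sg$ by a map on $\Ss^1\times[0,2]$ with energy at most $C(1+E_\va(\gamma,\pa\bD))$. On $\Ss^1\times[0,1]$, interpolate linearly from $\gamma$ to $\Pi\circ\gamma$ and use \eqref{fbounds}. Next, take a free homotopy from $\Pi\circ\gamma$ to $\gamma_\sg$. The path traced by a base point is homotopic, with fixed ends, to a geodesic of length at most $\diam\wt\cN$. Place this geodesic on the corresponding vertical segment of $\Ss^1\times[1,2]$, and cut along it. The boundary of the resulting rectangle carries a null-homotopic loop, which we fill by \ref{F1}.

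Shrinking a planar map by one half does not increase $E_\va$. Gluing the cylinder, in either direction, around a shrunken minimizer thus shows that $|\cI_\va(\gamma,\bD)-\cI_\va(\gamma_\sg,\bD)|\le C(1+E_\va(\gamma,\pa\bD))$. Now apply \ref{F2}.
\end{proof}

A fixed flat or spherical disk $D$ is conformal to $\bD$, and the change of variables multiplies the potential by a factor bounded above and below. Hence, if $\va_i\to0^+$ and the loops $\gamma_i$ satisfy $d(\gamma_i)\le d_0$ and $[\Pi\circ\gamma_i]=\sg$, then
\begin{equation}\label{disk2}
E_{\va_i}(\gamma_i,\pa D)=o(\ell_{\va_i})\quad\Longrightarrow\quad\cI_{\va_i}(\gamma_i,D)=(|\sg|_*+o(1))\,\ell_{\va_i}.
\end{equation}

\subsection{The stress-energy tensor}

By \eqref{EL}, the tensor $T_\va^{jk}:=e_\va(u_\va)\delta_{jk}-\pa_ju_\va\cdot\pa_ku_\va$ is divergence free. For every Lipschitz field $\xi$, therefore,
\begin{equation}\label{stress}
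\int_\om T_\va:\na\xi\ud x=\int_{\pa\om}\xi\cdot T_\va\nu\ud\HH^2.
\end{equation}
Here $\tr T_\va=e_\va(u_\va)+2V_\va$, and on $\pa\om$,
\begin{equation}\label{force}
T_\va\nu=\Big(e_\va(g_\va)-\frac12|\pa_\nu u_\va|^2\Big)\nu-(\na_\top g_\va)^{\mathrm T}\pa_\nu u_\va.
\end{equation}
The next lemma combines the Pohozaev and monotonicity identities, in the manner of \cite{BBH94,BBO01}.

\begin{lem}\label{global}
For all $\va\in(0,1)$, $x\in\R^3$ and $r>0$,
\begin{gather}
E_\va(u_\va,\om)+\int_{\pa\om}\big(|\pa_\nu u_\va|^2+|T_\va\nu|\big)\ud\HH^2\le C\ell_\va,\label{energy}\\
\theta_\va(x,r)+\int_\om\frac{V_\va(y)}{|y-x|}\ud y\le C\ell_\va.\label{newton}
\end{gather}
\end{lem}

\begin{proof}
By \ref{B1} and \ref{B2}, $E_\va(g_\va,\pa\om)\le C\ell_\va$. Take $\xi(y)=y-x_0$ in \eqref{stress}, with $x_0\in\om$ fixed. Then $\xi\cdot\nu\ge1/C$, and \eqref{energy} follows from \eqref{force} and Young's inequality.

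Now take $\xi(y)=(y-x)/\max\{|y-x|,r\}$. Since $|\xi|\le1$, the right side of \eqref{stress} is at most $C\ell_\va$. In $B_r(x)$ the integrand on the left is at least $e_\va(u_\va)/r$. Outside, it equals $(2V_\va+|\pa_\rho u_\va|^2)/\rho$, where $\rho=|y-x|$. This bounds the first term in \eqref{newton}. Letting $r\to0^+$ bounds the second.
\end{proof}

\section{A Luckhaus-type lemma}\label{SecLuck}

\begin{lem}\label{fill}
There are $\delta_1\in(0,1)$ and $C>0$ with the following property. Let $U$ be a cell of size $1$, let $b\in H^1(\pa U,\bB)$, and let $\va>0$ and $h\in(0,\frac12]$. Put
\[
\cE:=E_\va(b,\pa U),\qquad\cG:=\int_{\pa U}e_\va(b)^{1/2}\ud\HH^2.
\]
\begin{enumerate}[label=$(\arabic*)$]
\item If $1+\cE\le\delta_1\log(h/\va)$, then $\cI_\va(b,U)\le Ch\cE+Ch^{-1}\min\{1,h^{-2}\cG^2\}$.
\item In all cases, $\cI_\va(b,U)\le Ch\cE+C(h^{-1}+\va^{-2})\cG^2$.
\end{enumerate}
\end{lem}

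\begin{proof}
We may assume that $U=B_1$. We first prove (1), whose hypothesis implies $\va<h$.

\smallskip\noindent\textbf{Step 1. Lifting on a grid.}
Divide the surface of a cube into squares of side comparable to $h$, and project it radially onto $\pa B_1$. This grid has at most $Ch^{-2}$ edges. By averaging over rotations, we can place it so that $b$ is continuous and of class $H^1$ on its $1$-skeleton $X$, agrees there with its traces from the faces, and satisfies
\[
E_\va(b,X)\le Ch^{-1}\cE,\qquad\int_X|\na_\top b|\le Ch^{-1}\cG.
\]
On each edge $I$, by \eqref{fbounds},
\[
\sup_Id(b)^2\le\frac Ch\int_Id(b)^2+2\int_Id(b)|\na_\top b|\le C\va E_\va(b,X)\le C\delta_1\frac\va h\log\frac h\va\le C\delta_1.
\]
So $d(b)\le d_0$ on $X$ if $\delta_1$ is small. Suppose that $\Pi\circ b$ were non-trivial on the boundary of a face $Q$. After rescaling, Lemma \ref{disk} would give
\[
\log\frac h\va\le C\big(1+E_\va(b,Q)+hE_\va(b,\pa Q)\big)\le C\delta_1\log\frac h\va,
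\]
which is false for small $\delta_1$. Hence $\Pi\circ b|_X$ extends continuously to the sphere, and so it has a lift $\wt b:X\to\wt\cN$. Since $X$ is connected and $\wt\cN$ is compact,
\[
\omega:=\diam\wt b(X)\le C\min\{1,h^{-1}\cG\}.
\]

\smallskip\noindent\textbf{Step 2. Extension.}
Fix $\wt p\in\wt b(X)$, and let $w$ be constant on $\ol B_{1-h}$, equal to the projection of $\wt p$. We next define $w$ on the walls $\{sy:y\in X,\ 1-h\le s\le1\}$.

For $s\ge1-\frac h2$, interpolate linearly between $b$ at $s=1$ and $\Pi\circ b$ at $s=1-\frac h2$. By \eqref{fbounds} and $\va<h$, this part has energy at most $ChE_\va(b,X)\le C\cE$.

For $s\le1-\frac h2$, below each vertex $y$, follow the projection of a shortest constant-speed geodesic from $\wt b(y)$ to $\wt p$. Below each edge $I$ there remains a rectangle with sides comparable to $h$. Its boundary values lift to a closed loop in $\wt\cN$. By \ref{F1}, it can be filled in $\cN$ with energy at most $C(h\int_I|\na_\top b|^2+\omega^2)$.

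The walls now carry total energy at most $C(\cE+h^{-2}\omega^2)$. They divide $B_1\setminus\ol B_{1-h}$ into cells of size $h$. Put $w=b$ on $\pa B_1$ and fill each cell by \eqref{cell}. Then $E_\va(w,B_1)\le C(h\cE+h^{-1}\omega^2)$, which proves (1).

\smallskip
For (2), let $\bar b$ be the mean of $b$. The Sobolev--Poincar\'e inequality on the sphere gives $\|b-\bar b\|_{L^2}\le C\cG$. Thus
\[
d(\bar b)\le\fint_{\pa B_1}\big(d(b)+|b-\bar b|\big)\le C(\va+1)\cG.
\]
Put $w=\bar b$ on $B_{1-h}$, and interpolate linearly along rays to $b$. The Dirichlet energy of $w$ is at most $C(h\cE+h^{-1}\cG^2)$. By \eqref{fbounds}, its potential energy is at most $C(1+\va^{-2})\cG^2$.
\end{proof}

\section{The clearing-out property}\label{SecClear}

Put $r_0:=\min\{1,\rho_0\}$. For $x\in\ol\om$ and $0<r\le r_0$, we call the pair $(x,r)$ \emph{good} if
\begin{equation}\label{good}
\varrho(x)\ge2r\qquad\text{and}\qquad1+\theta_\va(x,r)\le\delta\log\frac r\va.
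\end{equation}
The constant $\delta$ is fixed in the next proposition. For a good pair, $\va<r$, and so
\begin{equation}\label{gooddata}
g_\va\in\cN\quad\text{and}\quad e_\va(g_\va)\le Cr^{-2}\qquad\text{on }\pa\om\cap B_r(x).
\end{equation}

\begin{prop}\label{clear}
There are $\delta,C_0>0$ such that $\theta_\va(x,\frac r2)\le C_0$ for every good pair $(x,r)$.
\end{prop}

\begin{proof}
Rescale so that $x=0$ and $r=1$, and put $\Phi(t):=E_\va(u_\va,\om_t(0))$. The set $Y$ of radii $t\in(\frac12,1)$ with $\Phi'(t)\le4\Phi(1)$ has measure at least $\frac14$. For a.e. $t\in Y$, the energy $\cE$ of $u_\va$ on the boundary of the cell $\om_t(0)$ satisfies
\[
1+\cE\le C+\Phi'(t)\le C\delta|\log\va|,
\]
by \eqref{gooddata} and \eqref{good}. Take $h:=(4+\cE)^{-1/2}$. Since $\log(1/h)\le1+\cE$, we have $\log(h/\va)\ge\frac12|\log\va|$ for small $\delta$. For small $\delta$, Lemma \ref{fill}(1) therefore applies, and minimality gives
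\[
\Phi(t)^2\le C_1(1+\Phi'(t))\qquad\text{for a.e. }t\in Y.
\]
Either $\Phi(\frac12)^2\le2C_1$, or $\Phi'\ge\Phi^2/(2C_1)$ a.e. on $Y$. In the second case,
\[
\frac1{\Phi(1/2)}\ge\int_Y\frac{\Phi'}{\Phi^2}\ud t\ge\frac1{8C_1}.\qedhere
\]
\end{proof}

With a mesh of fixed size, the same lemma shows that the potential is small in a good ball.

\begin{prop}\label{decay}
There are $\kappa\in(0,1]$ and $C>0$ such that, for every good pair $(x,r)$,
\[
\int_{\om_{r/32}(x)}V_\va\le Cr\Big(\frac\va r\Big)^\kappa.
\]
\end{prop}

\begin{proof}
Again rescale so that $x=0$ and $r=1$. Write $u:=u_\va$ and $e:=e_\va(u)$.

\smallskip\noindent\textbf{Step 1. Bounded density.}
Let $y\in\om_{1/4}(0)$. By Proposition \ref{clear}, $\theta_\va(y,\frac14)\le2C_0$. Define $\Lambda$ by $\delta\log\Lambda=1+2C_0$. If $\Lambda\va\le\rho\le\frac14$ and $\theta_\va(y,\rho)\le2C_0$, then $(y,\rho)$ is good, so $\theta_\va(y,\frac\rho2)\le C_0$. Iteration gives
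\begin{equation}\label{morrey}
\theta_\va(y,\rho)\le4C_0\qquad\text{for }\Lambda\va\le\rho\le\tfrac14.
\end{equation}

\smallskip\noindent\textbf{Step 2. Higher integrability.}
Let $H:=1+e$ in $\om$ and $H:=1$ elsewhere. We verify the hypothesis of \ref{F5} in $B_{1/8}$. Let $B_{2\rho}(z)\subset B_{1/8}$. We may assume that $B_\rho(z)$ contains a point $y\in\om$, since otherwise the inequality is trivial. For $t\in(\frac32\rho,2\rho)$, the convex set $U:=\om_t(z)$ contains $\om_{\rho/2}(y)$, so it is a cell of size $\rho$.

Dilate $U$ by $1/\rho$, which replaces $\va$ by $\va/\rho$. Let $\cE$ and $\cG$ be the quantities of Lemma \ref{fill} for the dilated trace of $u$. By Fubini's theorem, \eqref{gooddata} and $H\ge1$, we can choose $t$ so that
\[
\cE\le C\rho^2\fint_{B_{2\rho}(z)}H,\qquad\cG\le C\rho\fint_{B_{2\rho}(z)}H^{1/2}.
\]
If $\rho\ge\Lambda\va$, then $\cE\le C$, by \eqref{morrey} in $B_{3\rho}(y)$. Given $h\in(0,\frac12]$, there is thus $\Lambda_h$ such that Lemma \ref{fill}(1) applies when $\rho\ge\Lambda_h\va$. When $\rho<\Lambda_h\va$, we use Lemma \ref{fill}(2). In both cases, minimality gives $E_\va(u,U)\le\rho(Ch\cE+C_h\cG^2)$. Hence
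\[
\fint_{B_\rho(z)}H\le Ch\fint_{B_{2\rho}(z)}H+C_h\Big(\fint_{B_{2\rho}(z)}H^{1/2}\Big)^2,
\]
with $C$ independent of $h$. Fix $h$ with $Ch\le\vartheta$. By \ref{F5} and Proposition \ref{clear}, there is $\kappa\in(0,1]$ such that
\begin{equation}\label{higher}
\int_{\om_{1/16}(0)}e^{1+\kappa/2}\le C.
\end{equation}

\smallskip\noindent\textbf{Step 3. The equation.}
We use an integrated form of the familiar computation of $\Delta f(u)$; see, for example, \cite{NZ13}. Let $\zeta\in C_c^\infty(B_{1/16},[0,1])$ equal $1$ on $B_{1/32}$. By \eqref{gooddata}, $\zeta Df(u)$ vanishes on $\pa\om$. Testing \eqref{EL} with it gives
\[
\frac1{\va^2}\int_\om\zeta|Df(u)|^2=-\sum_j\int_\om\big(\zeta D^2f(u)[\pa_ju,\pa_ju]+\pa_j\zeta\,Df(u)\cdot\pa_ju\big).
\]
By \eqref{fbounds}, it follows that
\[
\int_\om\zeta V_\va\le C\int_{\om_{1/16}(0)}d(u)\,(e+e^{1/2}).
\]
Since $d(u)\le C\min\{1,\va e^{1/2}\}$, the last integrand is at most $C(\va^\kappa e^{1+\kappa/2}+\va e)$. By \eqref{higher}, its integral is at most $C\va^\kappa$.
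\end{proof}

\section{The singular set}\label{SecSing}

Let $\va_i\to0^+$, and write $u_i,E_i,\ell_i,T_i$ for the corresponding objects. By \eqref{energy}, we may assume that $\ell_i^{-1}e_{\va_i}(u_i)\ud x$ converges weakly$^*$ to a measure $\mu_*$. We regard $\mu_*$ as a measure on $\R^3$. We pass freely to further subsequences, and in particular assume that
\begin{equation}\label{summable}
\sum_i\ell_i^{-1}<+\infty.
\end{equation}

\subsection{Proof of Theorem \ref{T1}}

The bounds on $u_\va$ were proved in Section \ref{SecPre}. Let $x\in\ol\om\setminus\cA$ and $r\le\min\{r_0,\varrho(x)/2\}$. If $\mu_*(\ol B_r(x))<\delta r$, then $(x,r)$ is good for large $i$. In that case $E_i(u_i,\om_{r/2}(x))$ is bounded, by Proposition \ref{clear}, and $x\notin S_*$. Together with \eqref{newton}, this gives
\begin{equation}\label{ahlfors}
\delta r\le\mu_*(\ol B_r(x))\le Cr\qquad\text{for }x\in S_*\setminus\cA\text{ and small }r,
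\end{equation}
where the upper bound holds for all $x$ and $r$. Thus $\mu_*$ has no atoms, and Vitali's covering lemma gives $\HH^1(S_*)<+\infty$.

The same argument bounds the energies on each compact subset of $\ol\om\setminus(S_*\cup\cA)$. Assertions (2) and (3) now follow from \ref{F4}. Weak compactness also gives
\begin{equation}\label{trace}
u_*\in H^1_\loc(\ol\om\setminus(S_*\cup\cA),\cN),\qquad u_*=g\ \text{ on }\pa\om\setminus(S_*\cup\cA).
\end{equation}
The rectifiability in (1) follows from Theorem \ref{T2}, whose proof does not use it.\qed

\subsection{The limiting stress tensor}

By \eqref{energy}, we may assume that $\ell_i^{-1}T_i\ud x$ converges weakly$^*$, and that $\ell_i^{-1}T_i\nu\,\HH^2\llcorner\pa\om$ converges weakly$^*$ to a finite vector measure $\lambda$. Since $|T_i|\le Ce_{\va_i}(u_i)$, the first limit has the form $P\mu_*$, with $P$ bounded and symmetric. The definition of $T_i$ gives $P\le\Id$ and $\tr P\ge1$. By \eqref{stress},
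\begin{equation}\label{limit}
\int P:\na\xi\ud\mu_*=\int\xi\cdot\mathrm d\lambda\qquad\text{for }\xi\in C^1(\R^3,\R^3).
\end{equation}
On compact subsets of $\pa\om\setminus\cA$, the terms of \eqref{force} that contain $g_{\va_i}$ have $L^1$ norm $O(\ell_i^{1/2})$. Therefore
\begin{equation}\label{sign}
\lambda=-\nu\beta\quad\text{on }\pa\om\setminus\cA,\qquad\text{for some measure }\beta\ge0.
\end{equation}

\begin{lem}\label{rank}
For $\mu_*$-a.e. $x$, there is a unit vector $\tau(x)$ with $P(x)=\tau(x)\otimes\tau(x)$.
\end{lem}

\begin{proof}
For $\mu_*$-a.e. $x$, the point $x$ lies in $S_*\setminus\cA$, is a Lebesgue point of $P$, and is not an atom of $|\lambda|$. Fix such a point. By \eqref{ahlfors}, the measures $r^{-1}\mu_*(x+r\,\cdot)$ converge, along some sequence $r\to0^+$, to a measure $\mu_\infty\ne0$ with $\mu_\infty(B_s)\le Cs$ for all $s$.

Test \eqref{limit} with $\xi((\cdot-x)/r)$, where $\xi$ has compact support. The right side tends to zero, so $\int P(x):\na\xi\ud\mu_\infty=0$. Thus $\mu_\infty$ is invariant under translations in the range of $P(x)$. Its linear growth forces this range to have dimension at most one. Since $P(x)\le\Id$ and $\tr P(x)\ge1$, the claim follows.
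\end{proof}

\begin{lem}\label{hull}
The measure $\lambda$ is concentrated on $\cA$, and $S_*\subset K:=\Conv(\cA)$. In particular, $S_*\setminus\cA\subset\om$.
\end{lem}

\begin{proof}
By strict convexity, $K\cap\pa\om=\cA$. Let $p_K$ be the nearest-point projection onto $K$. The field $\xi(y):=y-p_K(y)$ is the gradient of the convex function $\frac12\dist(y,K)^2$. Test \eqref{limit} with its mollifications and use $P\ge0$. Since $\xi=0$ on $\cA$, \eqref{sign} gives
\[
0\le\int\xi\cdot\mathrm d\lambda=-\int_{\pa\om\setminus\cA}\xi\cdot\nu\ud\beta.
\]
By \eqref{convex}, $\xi\cdot\nu>0$ on $\pa\om\setminus\cA$. Hence $\beta=0$.

Now let $\ol B_s(z)\supset\cA$, and take $\xi(y):=(|y-z|-s)_+^2(y-z)$. Then $P:\na\xi\ge(|y-z|-s)_+^2$, while the right side of \eqref{limit} vanishes. So $S_*\subset\ol B_s(z)$. The intersection of all these balls is $K$.
\end{proof}

\subsection{Local structure of the singular set}

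Fix $x\in S_*$, possibly in $\cA$, and take it as the origin. We work in a ball about $x$ that contains no point of $\cA\setminus\{x\}$. By Lemma \ref{hull}, the right side of \eqref{limit} vanishes for fields supported in this ball with $\xi(0)=0$. Put
\[
\vp(r):=\mu_*(B_r),\qquad c(y):=\frac{|\tau(y)\cdot y|}{|y|}.
\]
Testing with smooth radial approximations of $y/\max\{|y|,s\}-y/\max\{|y|,r\}$ gives the monotonicity formula
\begin{equation}\label{mono}
\frac{\vp(r)}r-\frac{\vp(s)}s=\int_{B_r\setminus B_s}\frac{1-c(y)^2}{|y|}\ud\mu_*(y),\qquad0<s<r.
\end{equation}
Let $\cD$ be the set of all finite sums of numbers $|\sg|_*$, with $\sg\in[\Ss^1,\cN]$. It has finitely many elements in each bounded interval.

\begin{lem}\label{gap}
Suppose that
\begin{equation}\label{meets}
\text{for a.e. small }r\text{ there is }k(r)\in\cD\text{ with }\frac{\vp(r)}r\le k(r)\le\vp'(r).
\end{equation}
Then there are finitely many distinct unit vectors $v_j$ and weights $\Theta_j>0$ such that, in some ball about $x$,
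\[
\mu_*=\sum_j\Theta_j\,\HH^1\llcorner\{tv_j:t\ge0\},
\]
and $\tau=\pm v_j$ a.e. on the $j$-th ray. If $x\notin\cA$, then $\sum_j\Theta_jv_j=0$.
\end{lem}

\begin{proof}
By \eqref{mono}, $\vp(r)/r$ decreases to a limit $k_0$ as $r\downarrow0$. Let $k_1$ be the least element of $\cD$ greater than $k_0$. Suppose that $\vp(r)/r>k_0$ for all $r$. Then \eqref{meets} gives $\vp'\ge k_1$ a.e. near $0$. So $\vp(r)\ge k_1r$ for small $r$, contrary to the definition of $k_0$.

Hence $\vp(r)/r$ is constant on some interval $(0,r_1]$. By \eqref{mono}, $\tau$ is radial $\mu_*$-a.e. in $B_{r_1}$. For $\psi\in C_c^1(B_{r_1}\setminus\{0\})$, the field $\xi=\psi(y)y/|y|$ in \eqref{limit} then gives $\int\pa_\rho\psi\ud\mu_*=0$, where $\rho=|y|$. In polar coordinates, this says that $\mu_*=\mathrm d\rho\otimes\hat\mu$ in $B_{r_1}$, for a measure $\hat\mu$ on $\Ss^2$. Each point of $\supp\hat\mu$ contributes a whole radius to $S_*$. As $\HH^1(S_*)<+\infty$, there are finitely many such points.

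If $x\notin\cA$, the condition $\xi(0)=0$ is unnecessary. For any $\xi\in C^1_c(B_{r_1},\R^3)$, \eqref{limit} then reads $\sum_j\Theta_jv_j\cdot\xi(0)=0$.
\end{proof}

At interior points, \eqref{meets} follows from minimality.

\begin{lem}\label{compare}
Let $x\in S_*\cap\om$. For a.e. $r<\dist(x,\pa\om)$, the sphere $\pa B_r$ misses $S_0$ and meets $S_*$ in finitely many points $p_j$, and
\[
\frac{\vp(r)}r\le\sum_j|\sg_j|_*\le\vp'(r).
\]
Here $\sg_j$ is the class of $u_*$ on small circles around $p_j$ in $\pa B_r$.
\end{lem}

\begin{proof}
\textbf{Step 1. Choice of the sphere and the circles.}
The first assertions hold for a.e. $r$, because $S_0$ is countable and $\HH^1(S_*)<+\infty$. By Fatou's lemma and Lebesgue's differentiation theorem, a.e. $r$ also satisfies
\begin{equation}\label{fatou}
\liminf_i\ell_i^{-1}E_i(u_i,\pa B_r)\le\vp'(r)<+\infty.
\end{equation}
The energies are bounded on each compact set $W\subset\om\setminus S_*$. Integrating in $r$ and using \eqref{summable}, we see that for a.e. $r$,
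\[
\sum_i\ell_i^{-1}E_i(u_i,\pa B_r\cap W)<+\infty\qquad\text{for all such }W.
\]
Fix such an $r$. Let $D_j\subset\pa B_r$ be the geodesic disk of radius $t$ about $p_j$. Integrating in $t$ in the same way, we find that for a.e. small $t$,
\begin{equation}\label{negligible}
E_i\Big(u_i,\pa B_r\setminus\bigcup_jD_j\Big)+\sum_jE_i(u_i,\pa D_j)=o(\ell_i).
\end{equation}
Fix such a $t$, and a subsequence that realizes the lower limit in \eqref{fatou}.

\smallskip\noindent\textbf{Step 2. Lower bound.}
Define $b_i$ on $\pa B_r$ by replacing $u_i$, in each $D_j$, with a minimizer of $E_i(\cdot,D_j)$ having the same trace. Since $u_i\to u_*$ uniformly on $\pa D_j$, \eqref{disk2} and \eqref{negligible} give
\[
E_i(b_i,\pa B_r)=(k+o(1))\ell_i,\qquad k:=\sum_j|\sg_j|_*.
\]
The replacement does not increase the energy, so $k\le\vp'(r)$.

\smallskip\noindent\textbf{Step 3. Upper bound.}
By \eqref{cone}, the cone $w_i$ over $b_i$ has energy at most $(rk+o(1))\ell_i$ in $B_r$. We restore the boundary values in the sets
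\[
Q_j:=\{sy:y\in D_j,\ 1-t/r<s<1\},
\]
which are cells of size $t$. Prescribe $u_i$ on the outer face $D_j$, and $w_i$ on the rest of $\pa Q_j$. These data agree along $\pa D_j$. By \eqref{fatou} and \eqref{negligible}, their total energy is at most $(2\vp'(r)+o(1))\ell_i$. Fill each $Q_j$ by \eqref{cell}. The resulting map equals $u_i$ on $\pa B_r$, so minimality gives
\[
\vp(r)\le\liminf_i\ell_i^{-1}E_i(u_i,B_r)\le rk+Ct\,\vp'(r).
\]
Finally, let $t\to0^+$.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}\

\smallskip\noindent\textbf{Step 1. Interior points.}
By Lemma \ref{compare}, Lemma \ref{gap} applies at each $x\in S_*\cap\om$. Call $x$ \emph{regular} if there are exactly two rays at $x$. By the balance condition, these rays are opposite and have the same weight $\Theta(x)$. At any other interior point there are at least three rays, and all nearby points of $S_*$ are regular. Thus $S_*\cap\om$ is a locally finite union of segments, on each of which $\Theta$ is constant and $\tau$ is tangent.

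A homotopy in $\om\setminus S_*$ between two loops that avoid $S_0$ can be moved off the locally finite set $S_0$. So the class of $u_*$ on a loop depends only on the free homotopy class of that loop in $\om\setminus S_*$. The boundary of a transversal disk can be shrunk within the disk and then slid along the segment. Hence all transversal disks of a segment give the same class $\alpha$.

At a regular point, $\vp(r)=2\Theta r$ for small $r$. The two classes in Lemma \ref{compare} are $\alpha$ and its reverse. That lemma therefore gives $\Theta=|\alpha|_*$.

\smallskip\noindent\textbf{Step 2. Points of $\cA$.}
Let $x\in S_*\cap\cA$. By Step 1 and Lemma \ref{hull}, the part of $S_*$ in any small closed annulus about $x$ lies on finitely many of these segments. Discard the countably many radii $r$ for which $\pa B_r$ contains a non-regular point or is tangent to a segment. For the other radii, we compute $\vp'$ directly and differentiate \eqref{mono}. This gives
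\[
\vp'(r)=\sum_{y\in S_*\cap\pa B_r}\frac{\Theta(y)}{c(y)},\qquad
\frac{\vp(r)}r=\sum_{y\in S_*\cap\pa B_r}\Theta(y)c(y).
\]
Since $0<c\le1$, condition \eqref{meets} holds with $k(r):=\sum_y\Theta(y)\in\cD$. So Lemma \ref{gap} applies at $x$ as well.

Every point of the compact set $S_*$ is now the center of a ball in which $S_*$ consists of finitely many radii. Hence only finitely many points of $S_*$ are non-regular, and the rest of $S_*$ is a finite disjoint union of open segments. Let $L_j$ be their closures. With Step 1 and Lemmas \ref{hull} and \ref{gap}, this proves everything except \eqref{charge} and the inclusion $\cA\subset S_*$.

\smallskip\noindent\textbf{Step 3. Boundary charges.}
Let $x\in\cA$, and put $J_x:=\emptyset$ if $x\notin S_*$. For small $r$, the surface $\Sigma:=\ol\om\cap\pa B_r(x)$ is a topological disk. It meets $S_*$ in one interior point for each $j\in J_x$. By \eqref{trace} and Fubini's theorem, we can choose $r$ so that $\Sigma$ misses $S_0$ and $u_*|_\Sigma\in H^1_\loc(\Sigma\setminus S_*,\cN)$ has trace $g$ on $\pa\Sigma$.

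Remove from $\Sigma$ a small disk around each point of $S_*$. By \ref{F3}, the values of $u_*$ on the boundary of the perforated disk extend continuously to it. Since $\pa\Sigma$ and $\pa D_x$ are homotopic in $\pa\om\setminus\cA$, this is \eqref{charge}. By \ref{B3}, the sum in \eqref{charge} is not empty, so $x\in S_*$.\qed

\section{Uniform estimates: Proof of Theorem \ref{T3}}\label{SecUnif}

By \eqref{energy}, we may assume that $\va$ is small.

\subsection{Decomposition by good scales}

Let $\cR$ be the set of radii $r=2^{-n}r_0$, $n\ge0$, with $r\ge\va^{1/2}$. For $r\in\cR$, let $Z_r$ be the set of $x\in\om$ for which $(x,r)$ is not good. By \eqref{good},
\begin{equation}\label{bad}
x\in Z_r\quad\Longrightarrow\quad\varrho(x)<2r\quad\text{or}\quad E_\va(u_\va,\om_r(x))\ge\tfrac14\delta r\ell_\va.
\end{equation}
By \eqref{energy}, at most $C/r$ disjoint balls can satisfy the second alternative. So $Z_r$ is covered by at most $C/r$ balls of radius $2r$.

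Let $G_r$ be the set of points whose largest good radius in $\cR$ is $r$, and let $Z:=\bigcap_{r\in\cR}Z_r$. These sets partition $\om$. For $r<r_0$ we have $G_r\subset Z_{2r}$. Hence each $G_r$ is covered by at most $C/r$ balls $B_{r/32}(x)$ with $x\in G_r$; for $r=r_0$ this is trivial. Propositions \ref{clear} and \ref{decay} now give the middle two of the estimates
\begin{equation}\label{pieces}
|G_r|\le Cr^2,\qquad E_\va(u_\va,G_r)\le C,\qquad\int_{G_r}V_\va\le C\Big(\frac\va r\Big)^\kappa,\qquad|Z|\le C\va.
\end{equation}
The other two follow from the coverings, using the smallest $r\in\cR$ for $Z$.

\subsection{The $W^{1,q}$-estimate}

By H\"older's inequality, \eqref{pieces} and \eqref{energy},
\[
\int_\om|\na u_\va|^q\le C\sum_{r\in\cR}r^{2-q}+C\va^{1-q/2}\ell_\va^{q/2}\le C(q).
\]

\subsection{The estimate on the potential}

By \eqref{pieces}, the sets $G_r$ contribute at most $C\va^{\kappa/2}$ in total. By \eqref{newton}, the set $\{\varrho<2\va^{1/4}\}$ contributes at most $C\va^{1/4}\ell_\va$. It remains to treat $Z':=Z\cap\{\varrho\ge2\va^{1/4}\}$.

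At $y\in Z'$, the second alternative in \eqref{bad} holds for every $r\in\cR$ with $r\le\va^{1/4}$. There are at least $\ell_\va/C$ such radii. The sum of $1/r$ over all $r\in\cR$ with $r>|x-y|$ is at most $2/|x-y|$. Therefore
\[
2\int_\om\frac{e_\va(u_\va)(x)}{|x-y|}\ud x\ge\sum_{r\in\cR}\theta_\va(y,r)\ge\frac{\ell_\va^2}C.
\]
Multiply by $V_\va(y)$ and integrate over $Z'$. Fubini's theorem, \eqref{newton} and \eqref{energy} give
\[
\ell_\va^2\int_{Z'}V_\va\le C\int_\om e_\va(u_\va)(x)\Big(\int_\om\frac{V_\va(y)}{|x-y|}\ud y\Big)\ud x\le C\ell_\va^2.
\]
This proves Theorem \ref{T3}.\qed

\section{Minimality: Proof of Theorem \ref{T4}}\label{SecMin}

By Theorems \ref{T1} and \ref{T2} and by \eqref{trace}, $\Gamma_*$ is admissible, with $v=u_*$ and $F=S_0$. Moreover,
\begin{equation}\label{mass}
\MM(\Gamma_*)=\mu_*(\ol\om)=\lim_i\ell_i^{-1}E_i(u_i,\om).
\end{equation}
Let $\Gamma=\{(K_j,\sg_j)\}$ be admissible, with map $v$ and exceptional set $F$. After subdivision, its segments meet only at endpoints. Their relative interiors lie in $\om$, by strict convexity. Let $\cV$ consist of all the endpoints and the points of $\cA$. Below, $C$ may depend on $\Gamma$, but not on $\eta$, $t$ or $i$.

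\smallskip\noindent\textbf{Step 1. A convex decomposition near $S_\Gamma$.}
Take $\eta$ so small that the balls $B_{2\eta}(x)$, $x\in\cV$, are disjoint, meet only the segments ending at their centers, and lie in $\om$ when $x\in\om$. For a.e. such $\eta$, the spheres $\pa B_\eta(x)$ miss $F$, and $v$ restricts to an $H^1_\loc$ map on $(\ol\om\cap\pa B_\eta(x))\setminus S_\Gamma$ with trace $g$ on $\pa\om$.

For $t<\eta/2$, let $W_j$ be the solid cylinder of radius $t$ about $K_j$ whose two rims lie on the spheres $\pa B_\eta$ about the ends of $K_j$. Its half-length is
\[
h_j:=\tfrac12\HH^1(K_j)-(\eta^2-t^2)^{1/2}\ge\eta.
\]
For small $t$, the closed cylinders are disjoint, lie in $\om$, and meet no other segments or balls $\ol B_\eta(x)$. For a.e. such $t$, the map $v$ is continuous and of class $H^1$ on each lateral surface and each rim. The set
\[
U_x:=\om_\eta(x)\setminus\bigcup_j\ol W_j,\qquad x\in\cV,
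\]
is the intersection of $\om_\eta(x)$ with some half-spaces, and it contains $\om_{\eta/2}(x)$. So it is a cell of size $\eta$.

\smallskip\noindent\textbf{Step 2. The competitor.}
Let $\va_i<\min\{\eta,\rho_0\}$. Outside the sets $W_j$ and $U_x$, put $w_i:=v$. This part has finite energy independent of $i$, and its trace on $\pa\om$ is $g_{\va_i}$, by \ref{B2}. On $\pa\om\cap\pa U_x$, put $w_i:=g_{\va_i}$. On each end disk of $W_j$, let $w_i$ minimize the two-dimensional energy with trace $v$. By \eqref{disk2}, this energy is $(|\sg_j|_*+o(1))\ell_i$.

In $W_j$, let $w_i$ be the cone from the center. The lateral surface contributes to \eqref{cone} an amount independent of $i$. On the end disks, the weight in \eqref{cone} is at most $(h_j^2+t^2)/h_j\le h_j+\eta$. Thus
\[
E_i(w_i,W_j)\le\big(\HH^1(K_j)+2\eta\big)|\sg_j|_*\ell_i+o(\ell_i).
\]
On $\pa U_x$, the energy of $w_i$ is at most $(C+o(1))\ell_i$, because $E_i(g_{\va_i},\pa\om)\le C\ell_i$. By \eqref{cell}, we can fill $U_x$ with energy at most $(C\eta+o(1))\ell_i$.

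The map $w_i$ belongs to $H^1(\om,\R^m)$ and has trace $g_{\va_i}$. Minimality and \eqref{mass} give $\MM(\Gamma_*)\le\MM(\Gamma)+C\eta$. Letting $\eta\to0^+$ completes the proof.\qed

\begin{rem}\label{example}
The sum in \eqref{charge} cannot be replaced by one of its terms. Let $\cN=\R\mathbb P^2\times\R\mathbb P^2$, with $f$ the sum of two equal Landau--de Gennes potentials. Then $\pi_1(\cN)=(\mathbb Z/2)^2$, and $|(1,1)|_*=2|(1,0)|_*=2|(0,1)|_*$. Let $\om=B_1$, and let $\cA$ consist of
\[
a_1=(-1,0,0),\qquad a_2=(1,0,0),\qquad a_3=(\tfrac12,\tfrac{\sqrt3}2,0).
\]
Let the two components of $v$ be planar directors that make a half-turn around the lines $a_1a_2$ and $a_2a_3$, respectively. Put $g:=v|_{\pa\om}$, and obtain $g_\va$ by cutting $g$ off at scale $\va$ near $\cA$. (By adjusting the phases of $v$ near $\cA$, one can also give $g_\va$ the angular profile required in \cite{CFW26}.) The classes of $g$ at $a_1,a_2,a_3$ are $(1,0)$, $(1,1)$ and $(0,1)$. The segments $[a_1,a_2]$ and $[a_2,a_3]$, labeled $(1,0)$ and $(0,1)$, form an admissible competitor $\Gamma$.

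At an interior vertex of $\Gamma_*$ the labels add up to zero, since $u_*$ is continuous on a small punctured sphere about it. At the points of $\cA$ they satisfy \eqref{charge}. So the segments whose label has a non-zero first entry form a graph with odd degree exactly at $a_1$ and $a_2$, and they contain a path between these points. Likewise, those with a non-zero second entry contain a path from $a_2$ to $a_3$. Theorem \ref{T4} then forces $\Gamma_*=\Gamma$.

For a.e. $s\in(\frac35,1)$, the disk $D=\ol B_s\cap\{x_1=0\}$ is a transversal disk of $[a_1,a_2]$, and $\pa D$ misses $\Conv(\cA)$. It thus meets the conditions of \cite[Theorem 2(4)(b)]{CFW26}. However, $[u_*|_{\pa D}]=(1,0)$, while $g$ has class $(1,1)$ at the endpoint $a_2$.
\end{rem}

\end{document}
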